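\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Jscr{\mathscr{J}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\ii{\mathfrak{i}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\di{\partial}
\newcommand\dibar{\overline\partial}
\newcommand\dist{\mathrm{dist}}
\DeclareMathOperator{\supp}{supp}
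\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of the Oka principle for tame families]
{A short proof of the Oka principle for tame families of Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Jscr=\{J_t\}_{t\in T}$ be a tame family of Stein structures on a
smooth manifold $X$ of dimension $2n$. Forstneri\v c and
Sigur{\dh}ard\'ottir proved the Oka principle for families of
$J_t$-holomorphic maps from $X$ to an Oka manifold, with approximation,
and relative to a closed set of parameters. We give a short proof of their
theorem. The main point is that, near a compact set with holomorphically
convex fibres, a fibrewise holomorphic map to any complex manifold factors
through a single Stein manifold. This reduces the theorem to the basic Oka
principle without parameters. The variation of the complex structure is
handled by one application of H\"ormander's $L^2$ estimate, and neither the
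$\dibar$-Neumann problem nor Hamilton's theorem is needed. The proof applies
to every locally compact and paracompact Hausdorff space $T$, and it uses
three derivatives of $J_t$ instead of $2n+11$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Jscr=\{J_t\}_{t\in T}$ be a continuous family of Stein structures on a
smooth open manifold $X$ of dimension $2n$. A continuous map from
$Z=T\times X$ to a complex manifold $Y$ is called $\Jscr$-holomorphic if it is
$J_t$-holomorphic on $\{t\}\times X$ for each $t$. If $T$ is a point and $Y$ is
an Oka manifold, then every continuous map $Z\to Y$ can be deformed to a
holomorphic one. This is the basic Oka principle, which goes back to Oka,
Grauert and Gromov and is due in this generality to Forstneri\v c \cite{F06};
see \cite{F09,F17} for its parametric version with a fixed complex structure.
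Forstneri\v c \cite{FRunge} later extended it to families of open Riemann
surfaces.

For $n>1$, Forstneri\v c and Sigur{\dh}ard\'ottir \cite{FS} found that the
principle can fail, because holomorphic hulls may jump to infinity as $t$
varies. They called a family \emph{tame} if its hulls are upper semicontinuous
in $t$, and they proved the Oka principle for tame families
\cite[Theorem 6.1]{FS}. Further tame and nontame families have since been
constructed in \cite{FL} and \cite{HKR}, respectively.

In this paper we give a simpler proof of \cite[Theorem 6.1]{FS}. Our version,
Theorem \ref{th:Oka}, has the same conclusions under weaker hypotheses. It
contains the following statement.

\begin{theorem}\label{th:intro}
Let $T$ be a compact Hausdorff space, $\Jscr=\{J_t\}_{t\in T}$ be a tame family
of Stein structures of class $\Cscr^{0,3}$ on $X$, and $Y$ be an Oka manifold.
Suppose that a continuous map $f:T\times X\to Y$ is $\Jscr$-holomorphic near a
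compact set $K$ with $J_t$-convex fibres. Then $f$ is homotopic to a
$\Jscr$-holomorphic map $T\times X\to Y$ through maps which are
$\Jscr$-holomorphic near $K$ and arbitrarily close to $f$ on $K$.
\end{theorem}

The proof in \cite{FS}, which is the only one known to us, makes the complex
structure locally independent of $t$. It does so by a parametric version of
Hamilton's theorem \cite{Hamilton}, derived from the results of Greene and
Krantz \cite{GK} on the stability of the $\dibar$-Neumann problem. On each of
the resulting parameter patches one applies \cite[Lemma 6.3]{FRunge}. That
lemma rests on Poletsky's theorem on Stein neighbourhoods of graphs
\cite{Poletsky}, and it requires the patch to lie in a Euclidean neighbourhood
retract. The patches are treated one after another, inside a second induction
over an exhaustion of $Z$. The relative statement needs, in addition, the gluing
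technique of \cite[Proposition 5.13.1]{F17}.

We use none of these results, and we never identify different complex
structures with each other. Our proof has three parts.
\begin{enumerate}[\rm (1)]
\item By H\"ormander's estimate, the space of $J_t$-holomorphic functions is
lower semicontinuous in $t$. Michael's selection theorem then supplies enough
$\Jscr$-holomorphic functions (Section \ref{sec:OkaWeil}).
\item Near a compact set with $J_t$-convex fibres, a $\Jscr$-holomorphic map
to any complex manifold factors through a fixed Stein manifold
(Section \ref{sec:factorisation}). Locally in $t$ this follows from Siu's
theorem. The new point is that the local factorisations can be merged by one
explicit formula, \eqref{eq:Sigma}, in which the members of a partition of unity
on $T$ serve as additional holomorphic coordinates.
\item Two applications of (2) transfer the problem on a compact part of $Z$ to
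a single Stein manifold, where the basic Oka principle solves it for all
parameter values at once (Section \ref{sec:Oka}).
\end{enumerate}
Every result that we quote concerns one fixed complex structure or no complex
structure at all. They are collected in Section \ref{sec:prelim}. The argument
also removes the assumption that $T$ is a local Euclidean neighbourhood retract.
For open Riemann surfaces, such an extension was anticipated in
\cite[Sect.\ 1]{FRunge}.

Several of the ideas have precedents. The use of $L^2$ estimates for perturbed
complex structures goes back to Kohn and to H\"ormander
\cite[Sect.\ 5.7]{Hormander}; see also Gaussier and Sukhov \cite{GS}. Michael's
theorem is a familiar tool for parametric approximation with a fixed structure
\cite[Sect.\ 2.8]{F17}, and so is the linearisation of a map in a Stein
neighbourhood of its graph. The variety \eqref{eq:Sigma} is a complex analogue
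of Segal's space associated with a covering \cite{Segal}, built from complex
affine simplices, which were used in Oka theory by L\'arusson \cite{Larusson}.
Passing to finitely many functions in order to apply the Oka principle on a
finite dimensional Stein manifold is a classical method for commutative Banach
algebras, due to Arens and Calder\'on \cite{AC}, Arens, Royden and
Novodvorskii; see \cite{BH,Brudnyi}. Real parameters are treated as complex
variables in \cite{FRunge}. The final exhaustion argument, and the use of
cut-off functions in the parameter of a homotopy, follow \cite{FRunge,FS}.

\section{Tame families and classical results}\label{sec:prelim}

In this section we fix the notation and state the results on which the proof
depends.

Manifolds are second countable and of pure dimension, but they need not be
connected. The family $\Jscr$ is of class $\Cscr^{0,r}$ if the derivatives of
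$J_t(x)$ in $x$ of order at most $r$ are continuous on $Z=T\times X$. We assume
throughout that $\Jscr$ is of class $\Cscr^{0,3}$. Then $J_t$-holomorphic charts
are of class $\Cscr^3$ with respect to the smooth structure of $X$, by the
Newlander--Nirenberg theorem in the form given in \cite[Theorem 3.1]{Webster}.
We write $\Oscr_t(X)$ for the algebra of $J_t$-holomorphic functions on $X$, and
$\wh D_t$ for the $\Oscr_t(X)$-convex hull of a compact set $D\subset X$.

\begin{definition}[{\cite[Definition 5.1]{FS}}]\label{def:tame}
The family $\Jscr$ is \emph{tame} if, whenever $D\subset X$ is compact,
$t_0\in T$, and $O\subset X$ is an open set containing $\wh D_{t_0}$, we have
$\wh D_t\subset O$ for all $t$ in a neighbourhood of $t_0$.
\end{definition}

Let $T$ be Hausdorff and let $\pi:Z\to T$ be the projection. For $C\subset Z$
we denote by $C_t\subset X$ the fibre over $t$, and we put
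$C_{T'}=C\cap (T'\times X)$ for $T'\subset T$. A closed set $C\subset Z$ is
\emph{proper} if $C_{T'}$ is compact for every compact $T'\subset T$. It is
\emph{$\Jscr$-convex} if, in addition, each fibre $C_t$ is
$\Oscr_t(X)$-convex. Empty sets and empty fibres are allowed. If $C$ is compact
and $V\subset Z$ is open, then $\pi(C\setminus V)$ is closed. Hence,
\begin{equation}\label{eq:nearby}
	C_t\subset V_t \ \text{ is an open condition on } t\in T.
\end{equation}
An upper semicontinuous map with compact values on a compact space has compact
graph. Thus, if $\Jscr$ is tame and $T'\subset T$ and $D\subset X$ are compact,
then
\[
	\wh{T'\times D}:=\{(t,x):t\in T',\ x\in \wh D_t\}
\]
is a compact $\Jscr$-convex set.

We use the following standard facts without further comment; see
\cite{Hormander} and \cite[Chaps.\ 2, 3]{F17}. A complex manifold with a
strongly plurisubharmonic exhaustion function is Stein. A Stein manifold of
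dimension $n$ embeds properly in $\C^{2n+1}$, and its image is a holomorphic
retract of an open neighbourhood. A compact holomorphically convex set in a
Stein manifold has a basis of open Stein neighbourhoods and a basis of compact
holomorphically convex neighbourhoods. Functions holomorphic near such a set are
uniform limits on it of global holomorphic functions (the Oka--Weil theorem).

If a positive volume form $\mu$ on a complex manifold is $e^{-\varphi}$ times
the Lebesgue measure in local holomorphic coordinates, its Ricci form is
$\Ric\mu=\ii\,\di\dibar\varphi$, where $\ii=\sqrt{-1}$. The next statement is
\cite[Chap.\ VIII, Theorem 6.1]{Demailly} for the anticanonical bundle with the
metric defined by $\mu$.

\begin{theorem}[H\"ormander's estimate]\label{th:Hormander}
Let $\mu$ be a smooth volume form on a Stein manifold $\Omega$ such that
$\omega=\Ric\mu$ is positive. For every $\dibar$-closed $(0,1)$-form $\alpha$
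with $\int_\Omega|\alpha|_\omega^2\,\mu<\infty$ there is a function $u$ with
$\dibar u=\alpha$ and
$\int_\Omega |u|^2\mu\le\int_\Omega|\alpha|_\omega^2\,\mu$.
\end{theorem}

We shall combine it with an interior estimate \cite[Theorem 9.20]{GT}. Let
$\Lambda=\sum a_{ij}\di_i\di_j+\sum b_i\di_i$ be an operator on a Euclidean
ball $B$ whose coefficients are real, continuous and bounded by $\kappa$, with
$(a_{ij})\ge\kappa^{-1}\mathrm{Id}$. If $B'$ is the concentric ball of half the
radius, then
\begin{equation}\label{eq:interior}
	\sup_{B'}|u|\le c(B,\kappa)\Big(\|u\|_{L^2(B)}+\sup_B|\Lambda u|\Big),
	\qquad u\in\Cscr^2(\overline B).
\end{equation}

\begin{theorem}[Michael {\cite[Theorem 3.2$''$ and Proposition 1.4]{Michael}}]
\label{th:Michael}
Let $T$ be a paracompact Hausdorff space, and let $E_t$ $(t\in T)$ be nonempty
closed convex subsets of a Banach space $E$. Assume that the family is lower
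semicontinuous, i.e., $\{t:E_t\cap O\ne\varnothing\}$ is open for every open
$O\subset E$. Then every continuous selection $t\mapsto e(t)\in E_t$ defined on
a closed subset of $T$ extends to a continuous selection on $T$.
\end{theorem}

\begin{theorem}[Siu \cite{Siu}]\label{th:Siu}
A locally closed Stein subvariety of a complex manifold, possibly singular, has
an open Stein neighbourhood.
\end{theorem}

\begin{theorem}[The basic Oka principle {\cite{F06}, \cite[Theorem 5.4.4]{F17}}]
\label{th:basic}
Let $H$ be a compact holomorphically convex set in a Stein manifold $S$, and let
$F_0$ be a continuous map from $S$ to an Oka manifold which is holomorphic near
$H$. Then there is a homotopy $F_s$ $(s\in I=[0,1])$ from $F_0$ to a holomorphic
map $F_1$ such that all $F_s$ are holomorphic near $H$ and uniformly as close as
desired to $F_0$ on $H$.
\end{theorem}

By applying this to a slightly larger set $H$, we may assume that the maps $F_s$
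are holomorphic on a neighbourhood of $H$ which is independent of $s$.

\section{An Oka--Weil theorem for families of complex structures}
\label{sec:OkaWeil}

In this section we construct $\Jscr$-holomorphic functions. The following lemma
is the only place where different structures $J_t$ are compared. It asserts no
continuity in $t$, so any solution of the $\dibar$-equation with a uniform bound
is good enough for its proof.

\begin{lemma}\label{lem:stability}
Let $\Jscr$ be a tame family of Stein structures of class $\Cscr^{0,3}$ on $X$.
Fix $t_0\in T$, $h\in\Oscr_{t_0}(X)$, a compact set $D\subset X$, and
$\delta>0$. For every $t$ sufficiently near $t_0$ there is
$h'\in\Oscr_t(X)$ with $|h'-h|<\delta$ on $D$.
\end{lemma}

\begin{proof}
Let $\rho$ be the squared norm of a proper $J_{t_0}$-holomorphic embedding of
$X$ in $\C^{2n+1}$. Choose $c$ such that $\Omega=\{\rho<c\}$ contains
$\wh D_{t_0}$. For a function $v$ of class $\Cscr^2$ we have
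\begin{equation}\label{eq:operators}
	\dibar_t v=\tfrac12(dv+\ii\, dv\circ J_t),\qquad
	\ii\,\di_t\dibar_t v=-\tfrac12\, d(dv\circ J_t),
\end{equation}
and both forms are continuous in $(t,x)$. Hence, for $t$ near $t_0$, the
function $\rho$ is strongly $J_t$-plurisubharmonic on $\overline\Omega$. The
exhaustion function $-\log(c-\rho)$ shows that $(\Omega,J_t)$ is Stein, and
tameness gives $\wh D_t\subset\Omega$.

Let $dV$ be a smooth volume form on $X$ and put $\mu=e^{-A\rho}dV$. Denote by
$\omega_t$ the Ricci form of $\mu$ with respect to $J_t$. We fix $A$ so large
that $\omega_{t_0}>0$ on $\overline\Omega$. The form $\omega_t$ is continuous in
$(t,x)$. Indeed, by normalising the $(n,0)$-part of a fixed smooth $n$-form we
obtain, locally in $Z$, forms $\theta_t$ of $J_t$-type $(n,0)$ and of class
$\Cscr^{0,2}$ with $|\theta_t\wedge\overline\theta_t|=\mu$. There is a unique
$(0,1)$-form $\beta_t$ with $d\theta_t=\beta_t\wedge\theta_t$. It is found by
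linear algebra from $J_t$, $\theta_t$ and $d\theta_t$, so it is of class
$\Cscr^{0,1}$. Writing $\theta_t=e^{b}dz_1\wedge\dots\wedge dz_n$ in
$J_t$-holomorphic coordinates, we get $\beta_t=\dibar_t b$ and
\[
	\omega_t=-\ii\,\di_t\dibar_t(b+\bar b)=2\,\mathrm{Im}\,d\beta_t,
\]
which proves the continuity. Thus $\omega_t$ is positive on $\overline\Omega$,
uniformly for $t$ near $t_0$.

For each such $t$, Theorem \ref{th:Hormander} gives a function $u_t$ on $\Omega$
with
\[
	\dibar_t u_t=\dibar_t h,\qquad
	\int_\Omega|u_t|^2\mu\le 2\int_\Omega|\dibar_t h|_{\omega_t}^2\,\mu .
\]
(The form $\mu$ is only of class $\Cscr^2$ in $J_t$-holomorphic charts. For the
given $t$ we apply the theorem to a $\Cscr^2(\overline\Omega)$-close form which
is smooth in these charts. This accounts for the factor $2$.) By
\eqref{eq:operators}, $\dibar_t h\to0$ uniformly on $\overline\Omega$ as
$t\to t_0$, so $u_t\to 0$ in $L^2(\Omega,\mu)$. The function $h-u_t$ is
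$J_t$-holomorphic, and in particular $u_t\in\Cscr^2(\Omega)$.

Let $\Lambda_t v$ be the trace of $\ii\,\di_t\dibar_t v$ with respect to
$\omega_t$. In smooth charts, $\Lambda_t$ is a real elliptic operator without a
term of order zero, and its coefficients are continuous in $(t,x)$. It
annihilates $J_t$-holomorphic functions. Therefore
$\Lambda_t u_t=\Lambda_t h\to\Lambda_{t_0}h=0$ uniformly on $\Omega$. Applying
\eqref{eq:interior} on finitely many coordinate balls, we see that $u_t\to0$
uniformly on $D$. Finally, since $\wh D_t\subset\Omega$, the Oka--Weil theorem
approximates $h-u_t$ on $D$ by functions in $\Oscr_t(X)$.
\end{proof}

Assume now that $T$ is compact Hausdorff. Given a compact set $D\subset X$, let
$E_t$ be the closure of $\Oscr_t(X)|_D$ in the Banach space $\Cscr(D)$, and put
\[
	\Ascr(D)=\{h\in\Cscr(T\times D): h(t,\cdot)\in E_t\ \text{for all } t\in T\}.
\]
This algebra contains $\Cscr(T)$, and its members are $\Jscr$-holomorphic on
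$T\times\mathring D$. The following result is the part of
\cite[Theorem 6.3]{FS} that we need, in a form suited to our purpose.

\begin{theorem}\label{th:OkaWeil}
Let $T$ be a compact Hausdorff space, $\Jscr$ be as in
Lemma \ref{lem:stability}, and $D\subset X$ be compact.
\begin{enumerate}[\rm (a)]
\item If $a\in T$ and $h\in\Oscr_a(X)$, there is $\tilde h\in\Ascr(D)$ with
$\tilde h(a,\cdot)=h|_D$.
\item Let $Q\subset T$ be closed, $K\subset T\times D$ be $\Jscr$-convex, and
$C=K\cup\wh{Q\times D}$. Let $h$ be a continuous function near $C$ such that
$h(t,\cdot)$ is $J_t$-holomorphic near $C_t$ for each $t$. For every $\delta>0$
there is $\tilde h\in\Ascr(D)$ with $\tilde h=h$ on $Q\times D$ and
$|\tilde h-h|<\delta$ on $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stability}, the family of closed subspaces
$E_t\subset\Cscr(D)$ is lower semicontinuous. Its continuous selections are the
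members of $\Ascr(D)$. Hence, (a) follows from Theorem \ref{th:Michael}.

In (b), the Oka--Weil theorem shows that $h(t,\cdot)|_D\in E_t$ for $t\in Q$. By
Theorem \ref{th:Michael}, $h|_{Q\times D}$ extends to a member of $\Ascr(D)$,
which we denote by $h^a$ for every $a\in Q$. For $a\notin Q$, the Oka--Weil
theorem and (a) give $h^a\in\Ascr(D)$ with $|h^a-h|<\delta$ on
$\{a\}\times K_a$. In both cases, \eqref{eq:nearby} yields an open neighbourhood
$T_a$ of $a$ such that $|h^a-h|<\delta$ on $K_{T_a}$. We take $T_a$ disjoint
from $Q$ if $a\notin Q$. If $\{\chi_j\}$ is a partition of unity subordinate to
a finite subcover $\{T_{a_j}\}$ of $T$, then $\tilde h=\sum_j\chi_jh^{a_j}$ has
the required properties.
\end{proof}

\section{Factorisation through a Stein manifold}\label{sec:factorisation}

In this section we prove the result which eliminates the parameter. The target
is an arbitrary complex manifold.

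\begin{theorem}\label{th:factorisation}
Let $T$ and $\Jscr$ be as in Theorem \ref{th:OkaWeil}, and let $C\subset Z$ be a
compact $\Jscr$-convex set. Let $f$ be a continuous map from an open
neighbourhood of $C$ to a complex manifold $Y$ such that $f(t,\cdot)$ is
$J_t$-holomorphic near $C_t$ for each $t\in T$. Then there are a Stein manifold
$S$, a holomorphic map $g:S\to Y$, an open set $V\supset C$, and a continuous
map $\Psi:V\to S$ such that
\[
	f=g\circ\Psi\quad\text{on } V,
\]
and $\Psi(t,\cdot)$ is $J_t$-holomorphic on every open subset of $V_t$ on which
$f(t,\cdot)$ is.
\end{theorem}

\begin{proof}
Choose a compact set $D\subset X$ with $C\subset T\times\mathring D$, and fix
$a\in T$. By Theorem \ref{th:OkaWeil} (a) there is $\phi\in\Ascr(D)^{2n+1}$ such
that $\phi(a,\cdot)$ is the restriction of a proper $J_a$-holomorphic embedding
$X\hookrightarrow\C^{2n+1}$. Let $X_a\subset\mathring D$ be a $J_a$-Stein
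neighbourhood of $C_a$ on which $f(a,\cdot)$ is holomorphic. The map $(\phi,f)$
takes $\{a\}\times X_a$ onto a locally closed Stein submanifold of
$\C^{2n+1}\times Y$. By Theorem \ref{th:Siu}, this submanifold has an open Stein
neighbourhood $S_a$. Choose a proper holomorphic embedding
$\iota:S_a\hookrightarrow\C^M$, with $M$ independent of $a$, and put
\begin{gather*}
	V_a=(\phi,f)^{-1}(S_a)\cap(T\times\mathring D),\qquad
	\psi_a=\iota\circ(\phi,f):V_a\to\C^M,\\
	\Gamma_a=\{(\iota(v,y),y):(v,y)\in S_a\}\subset\C^M\times Y.
\end{gather*}
Then $\Gamma_a$ is a closed complex submanifold, and
\begin{equation}\label{eq:local}
	(\psi_a,f)(V_a)\subset\Gamma_a,\qquad
	\text{the projection $\Gamma_a\to\C^M$ is proper and injective.}
\end{equation}
The map $\psi_a$ is fibrewise holomorphic wherever $f$ is. The set $V_a$ is open
and contains $\{a\}\times C_a$, so by \eqref{eq:nearby} it contains $C_{T_a}$
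for an open neighbourhood $T_a$ of $a$. (If $C_a$ is empty, we may take $V_a$
and $\Gamma_a$ empty.)

Cover $T$ by finitely many of these neighbourhoods, and denote the corresponding
data by $T_j,V_j,\psi_j,\Gamma_j$ for $j=1,\dots,m$. In
$\C^m\times(\C^M)^m\times Y$ consider the set
\begin{equation}\label{eq:Sigma}
	\Sigma=\Big\{(c,w,y):\ \sum_{j=1}^m c_j=1,\ \text{ and for each $j$, }\
	c_j=0\ \text{ or }\ (w_j,y)\in\Gamma_j\Big\}.
\end{equation}
It is obtained from closed analytic sets by finitely many unions and
intersections, so it is a closed analytic set. At each point of $\Sigma$ some
$c_j$ is nonzero, and then $(w_j,y)\in\Gamma_j$. In view of \eqref{eq:local},
the projection $(c,w,y)\mapsto(c,w)$ is therefore injective and proper on
$\Sigma$. Thus $\Sigma$ is holomorphically separable and holomorphically convex,
that is, Stein. Let $S$ be an open Stein neighbourhood of $\Sigma$, given by
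Theorem \ref{th:Siu}, and let $g:S\to Y$ be the projection $g(c,w,y)=y$.

Choose a partition of unity $\{\chi_j\}$ on $T$ and continuous functions
$\xi_j:T\to[0,1]$ such that $\supp\xi_j\subset T_j$ and $\xi_j=1$ on
$\supp\chi_j$. The set
\[
	V=\bigcap_{j=1}^m\Big(V_j\cup\big((T\setminus\supp\xi_j)\times X\big)\Big)
\]
is an open neighbourhood of $C$, and it is contained in $\bigcup_jV_j$. Each
product $\xi_j\psi_j$, extended by zero, is continuous on $V$. Define
\[
	\Psi=\big((\chi_1,\dots,\chi_m),\ (\xi_1\psi_1,\dots,\xi_m\psi_m),\ f\big)
	\quad\text{on } V.
\]
If $\chi_j(t)\ne0$ then $\xi_j(t)=1$, so \eqref{eq:local} gives
$\Psi(V)\subset\Sigma\subset S$. Clearly $g\circ\Psi=f$. Since $\chi_j$ and
$\xi_j$ are constant on each fibre, $\Psi$ is fibrewise holomorphic wherever $f$
is.
\end{proof}

\section{The Oka principle for tame families of Stein structures}\label{sec:Oka}

We now state the main theorem in full and deduce it from Theorems
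\ref{th:basic}, \ref{th:OkaWeil} and \ref{th:factorisation}.

\begin{theorem}[The Oka principle for tame families]\label{th:Oka}
Suppose that the following data are given.
\begin{enumerate}[\rm (a)]
\item A locally compact and paracompact Hausdorff space $T$.
\item A smooth open manifold $X$ of dimension $2n$.
\item A tame family $\Jscr=\{J_t\}_{t\in T}$ of Stein structures on $X$ of class
$\Cscr^{0,3}$.
\item A proper $\Jscr$-convex set $K\subset Z=T\times X$, an open set
$U\supset K$ in $Z$, and a closed set $Q\subset T$.
\item An Oka manifold $Y$ and a metric $\dist_Y$ defining its topology.
\item A continuous map $f:Z\to Y$ which is $\Jscr$-holomorphic on
$U\cup(Q\times X)$.
\item A continuous function $\epsilon:T\to(0,+\infty)$.
\end{enumerate}
Then there are an open set $U'$ with $K\subset U'\subset U$ and a homotopy
$f_s:Z\to Y$ $(s\in I)$ with the following properties.
\begin{enumerate}[\rm (i)]
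\item $f_0=f$.
\item Every $f_s$ is $\Jscr$-holomorphic on $U'$.
\item $\sup_{x\in K_t}\dist_Y(f_s(t,x),f(t,x))<\epsilon(t)$ for all $t\in T$ and
$s\in I$.
\item $f_1$ is $\Jscr$-holomorphic on $Z$.
\item $f_s=f$ on $Q\times X$ for all $s\in I$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 6.1]{FS}, $T$ is a $\sigma$-compact Hausdorff local Euclidean
neighbourhood retract and $\Jscr$ is of class $\Cscr^{0,r}$ with $r\ge2n+11$.
Such a space is locally compact and paracompact, so that theorem is a special
case of Theorem \ref{th:Oka}. As in that theorem, the approximation is in the
uniform sense. We do not discuss approximation of derivatives.
\end{remark}

We first solve the problem near a compact set. Let us call a homotopy of maps
$Z\to Y$ \emph{admissible} for $(K,Q)$ if it is fixed on $Q\times X$ and its
members are $\Jscr$-holomorphic on a common neighbourhood of $K$.

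\begin{proposition}\label{prop:step}
Assume {\rm (a)--(f)} in Theorem \ref{th:Oka}, with $T$ compact. Let
$L\supset K$ be a compact $\Jscr$-convex set and let $\epsilon>0$ be a number.
Then there is a homotopy, admissible for $(K,Q)$ and staying within distance
$\epsilon$ of $f$ on $K$, from $f$ to a map which is $\Jscr$-holomorphic near
$L$.
\end{proposition}

\begin{proof}
Fix a compact set $D\subset X$ with $L\subset T\times\mathring D$, and write
$\Ascr=\Ascr(D)$. In the first two steps we deform $f$, near $L$, to a function
of finitely many members of $\Ascr$. In the third step we apply the basic Oka
principle.

\smallskip
\noindent\emph{Step 1: the holomorphic part of $f$.}
The compact set $C=K\cup\wh{Q\times D}$ has fibre $\wh D_t$ for $t\in Q$ and
$K_t$ for $t\notin Q$. Hence, Theorem \ref{th:factorisation} applies to $f$ and
$C$, and gives $f=g\circ\Psi$ on an open set $V\supset C$, with $\Psi:V\to S$.
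We regard $S$ as a closed submanifold of some $\C^M$, and we extend $g$
holomorphically to an open neighbourhood $W\subset\C^M$ of $S$ by means of a
retraction. The polynomial hull of $\Psi(C)$ lies in $S$. So there is a compact
polynomially convex set $P\subset W$ with $\Psi(C)\subset\mathring P$.

By Theorem \ref{th:OkaWeil} (b) there is $\Psi'\in\Ascr^M$ which equals $\Psi$
on $Q\times D$ and is as close as we wish to $\Psi$ on $K$. We may thus assume
that, for every $z\in K\cup L_Q$, the segment from $\Psi(z)$ to $\Psi'(z)$ lies
in $\mathring P$ and is mapped by $g$ into the $\epsilon/2$-ball around $f(z)$.
These segments remain in $\mathring P$ for $z$ in an open neighbourhood
$V'\subset V\cap(T\times\mathring D)$ of $K\cup L_Q$. Let $\eta:Z\to[0,1]$ be
continuous, with compact support in $V'$, and equal to $1$ on an open set
$V''\supset K\cup L_Q$. The homotopy
\[
	g\big(\Psi+s\eta(\Psi'-\Psi)\big),\qquad s\in I,
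\]
extended by $f$ outside $V'$, is fixed on $Q\times X$ and $\Jscr$-holomorphic on
$U\cap V''$. So it is admissible, and it moves $f$ by less than $\epsilon/2$ on
$K$. Its final map $f'$ satisfies
\begin{equation}\label{eq:fprime}
	f'=g\circ\Psi'\ \text{ on } V'',\qquad \Psi'(V'')\subset P.
\end{equation}
By \eqref{eq:nearby}, $Q$ has a closed neighbourhood $Q'$ with
$L_{Q'}\subset V''$. Then $K'=K\cup L_{Q'}$ is a compact $\Jscr$-convex subset
of $V''$.

\smallskip
\noindent\emph{Step 2: the continuous part of $f'$.}
Embed $Y$ as a closed smooth submanifold of some $\R^d$, and let $\nu:N\to Y$ be
a continuous retraction of an open neighbourhood. Choose $\delta>0$ such that
$N$ contains the $\delta$-ball around each point of $f'(L)$. We claim that there
are $h\in\Ascr^k$, for some $k$, and a continuous map $p:\C^k\to\R^d$ such that
\begin{equation}\label{eq:h}
	h(K')\subset\D^k,\qquad h(L\setminus V'')\cap\D^k=\varnothing,\qquad
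	|p\circ h-f'|<\delta\ \text{ on } L,
\end{equation}
where $\D^k$ is the open unit polydisc.

Indeed, let $(a,x)\in L\setminus V''$. Since $x\notin K'_a$ and $K'_a$ is
$\Oscr_a(X)$-convex, Theorem \ref{th:OkaWeil} (a) gives a function in $\Ascr$ of
modulus $>1$ at $(a,x)$ and $<1$ on $\{a\}\times K'_a$. After multiplication by
a cut-off function in $t$, its modulus is $<1$ on all of $K'$; see
\eqref{eq:nearby}. By compactness of $L\setminus V''$, finitely many such
functions achieve the first two conditions in \eqref{eq:h}. Next, $\Ascr$
separates the points of $L$, because it contains $\Cscr(T)$ and
Theorem \ref{th:OkaWeil} (a) holds. By the Stone--Weierstrass theorem, $f'$ is
approximated on $L$ to within $\delta$ by a polynomial map in the real and
imaginary parts of finitely many members of $\Ascr$. We scale these to have
modulus $<1$ on $K'$ and append them to $h$. This proves the claim.

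Put $\Phi=(\Psi',h)\in\Ascr^{M+k}$. The polynomial hull $H$ of $\Phi(K')$ is a
compact subset of $P\times\D^k$. Choose a continuous function
$\zeta:\C^{M+k}\to[0,1]$, with compact support in $W\times\D^k$ and equal to $1$
near $H$, and define a continuous map $\gamma:\C^{M}\times\C^k\to\R^d$ by
\[
	\gamma(w,v)=\zeta(w,v)\,g(w)+\big(1-\zeta(w,v)\big)\,p(v).
\]
If $z\in L$ and $\zeta(\Phi(z))\ne0$, then $z\in V''$ by \eqref{eq:h}, and hence
$g(\Psi'(z))=f'(z)$ by \eqref{eq:fprime}. It follows that
$|\gamma\circ\Phi-f'|<\delta$ on $L$. Moreover, $\gamma\circ\Phi=f'$ near $K'$.
Therefore
\begin{equation}\label{eq:homotopy}
	\nu\big((1-s)f'+s\,\gamma\circ\Phi\big),\qquad s\in I,
\end{equation}
is a homotopy from $f'$ to $\nu\circ\gamma\circ\Phi$ which is defined near $L$
and fixed near $K'$.

\smallskip
\noindent\emph{Step 3: the basic Oka principle.}
The open set $G=\gamma^{-1}(N)\subset\C^{M+k}$ contains $\Phi(L)$. We apply
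Theorem \ref{th:factorisation} once more, now to the set $L$ and the
$\Jscr$-holomorphic map $\Phi$ with target $G$. This gives a Stein manifold
$S'$, a holomorphic map $q:S'\to G$, and a $\Jscr$-holomorphic map $\Theta$ from
a neighbourhood of $L$ to $S'$, such that $\Phi=q\circ\Theta$. Let $H'$ be the
$\Oscr(S')$-convex hull of $\Theta(K')$. Then $q(H')\subset H$, and
$\gamma(w,v)=g(w)\in Y$ near $H$. Hence, the continuous map
\[
	F_0=\nu\circ\gamma\circ q:S'\to Y
\]
is holomorphic near $H'$. Let $F_s$ be a homotopy given by
Theorem \ref{th:basic} which stays within $\epsilon/2$ of $F_0$ on $H'$.

Following \eqref{eq:homotopy} by $F_s\circ\Theta$, we obtain a homotopy
$u_s:O\to Y$ on an open set $O\supset L$, from $u_0=f'$ to the
$\Jscr$-holomorphic map $u_1=F_1\circ\Theta$. All $u_s$ are $\Jscr$-holomorphic
on a common neighbourhood of $K'$ and within $\epsilon/2$ of $f'$ on $K'$.
Choose continuous functions $\eta':Z\to[0,1]$ and $\chi:T\to[0,1]$ such that
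$\eta'$ has compact support in $O$, $\eta'=1$ near $L$, $\chi=0$ on $Q$, and
$\chi=1$ on $T\setminus Q'$. The homotopy
\[
	(t,x)\longmapsto u_{s\chi(t)\eta'(t,x)}(t,x),\qquad s\in I,
\]
extended by $f'$ outside $O$, is admissible for $(K',Q)$. In particular, its
final map is $\Jscr$-holomorphic near $K'$. Every point of $L\setminus K'$ lies
over the open set $T\setminus Q'$, and near such a point the final map equals
$u_1$. So the final map is $\Jscr$-holomorphic near $L$. Together with the
homotopy from Step 1, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Oka}]
A locally compact and paracompact Hausdorff space is a disjoint union of open
$\sigma$-compact subspaces \cite[Theorem 5.1.27]{Engelking}, so we may assume
that $T$ is $\sigma$-compact. By adding a complete metric to $\dist_Y$, we may
also assume that $\dist_Y$ is complete. Exhaust $T$ and $X$ by compact sets
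$T_j\subset\mathring T_{j+1}$ and $D_j\subset\mathring D_{j+1}$ such that
$K_{T_j}\subset T_j\times D_j$, and put
\[
	K^0=K,\qquad K^j=K\cup\wh{T_j\times D_j}\quad(j\ge1).
\]
These sets are proper, $\Jscr$-convex and increasing, and their interiors cover
$Z$.

Let $f^0=f$. Suppose that $f^{j-1}:Z\to Y$ is continuous, and
$\Jscr$-holomorphic near $K^{j-1}$ and on $Q\times X$. Apply
Proposition \ref{prop:step} over the compact space $T_{j+1}$ to $f^{j-1}$, the
sets $K^{j-1}_{T_{j+1}}\subset K^j_{T_{j+1}}$ and $Q\cap T_{j+1}$, and the
number $2^{-j-1}\min_{T_{j+1}}\epsilon$. Denote the resulting homotopy by $u_s$.
Choose a continuous function $\chi:T\to[0,1]$, with support in
$\mathring T_{j+1}$ and equal to $1$ near $T_j$, and put
\[
	f^j_s(t,x)=
	\begin{cases}
		u_{s\chi(t)}(t,x), & t\in T_{j+1},\\
		f^{j-1}(t,x), & t\notin T_{j+1}.
	\end{cases}
\]
This homotopy is fixed on $Q\times X$, it is $\Jscr$-holomorphic on an open set
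$U^j\supset K^{j-1}$ independent of $s$, and
\begin{equation}\label{eq:estimate}
	\dist_Y\big(f^j_s(t,x),f^{j-1}(t,x)\big)\le2^{-j-1}\epsilon(t),
	\qquad (t,x)\in K^{j-1},\ s\in I.
\end{equation}
Since $K^j\setminus K^{j-1}\subset T_j\times X$, the map $f^j=f^j_1$ is
$\Jscr$-holomorphic near $K^j$, and the induction continues.

By \eqref{eq:estimate}, the maps $f^j_s$ converge as $j\to\infty$, locally
uniformly on $Z$ and uniformly in $s$, to a $\Jscr$-holomorphic map $F:Z\to Y$.
Run the $j$-th homotopy on the interval $[1-2^{1-j},1-2^{-j}]$ and take $F$ at
$s=1$. This gives a continuous homotopy satisfying (i), (iv) and (v). Summing
\eqref{eq:estimate} gives (iii). Finally, each point of $K$ lies in every $U^j$
and in the interior of some $K^i$, and $K^i\subset U^j$ for all $j>i$. Hence, the
interior $U'$ of $U\cap\bigcap_jU^j$ contains $K$, and (ii) holds.
\end{proof}

\section{Open problems}\label{sec:problems}

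We end with two questions which the argument leaves open. The variety
\eqref{eq:Sigma} is finite dimensional because the cover of $T$ is finite, and
this is the main reason for assuming local compactness.

\begin{problem}
Does Theorem \ref{th:Oka} hold for every paracompact Hausdorff space $T$, if the
fibres of $K$ are assumed to be compact, $J_t$-convex and upper semicontinuous?
\end{problem}

We have only considered maps to a fixed manifold. The Oka principle for sections
of $\Jscr$-holomorphic fibre bundles with Oka fibres is asked for in
\cite[Problem 10.3]{FS}. Theorem \ref{th:factorisation} suggests the following
approach to it.

\begin{problem}
Near a compact $\Jscr$-convex set, which $\Jscr$-holomorphic fibre bundles are
pullbacks, by $\Jscr$-holomorphic maps, of holomorphic fibre bundles over Stein
manifolds?
\end{problem}

\end{document}
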